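\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\begin{document}

\title{Exact Correlation Functions of the 1D $1/r^2$ Supersymmetric t-J Model\\ on the Hermite Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we calculate ground state correlations of the supersymmetric t-J model with $1/r^2$ couplings between the roots of a Hermite polynomial. For $N$ spin components, the Jastrow eigenfunctions of Gruber and Wang are extended to families of eigenfunctions that reproduce the dynamics and the scalar product of Calogero models with couplings $1,1/2,\dots,1/N$. The holes have exactly the moments of the Gaussian ensemble with $\beta=2/N$, up to an explicit order, and the limiting density profiles are built from nested semicircles. For $SU(2)$, all equal-time correlation functions are expressed through explicit Pfaffians, at every size, doping and magnetization. At half-filling, the time-dependent transverse spin correlation is also obtained in closed form.
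\end{abstract}
\maketitle

Chains with inverse-square hopping and exchange are among the few models of strongly correlated electrons whose wavefunctions can be written down. On a uniform ring, the basic examples are the Haldane-Shastry spin chain~\cite{hs} and the t-J model of Kuramoto and Yokoyama~\cite{ky}. Their static correlations are known~\cite{gv,forrester,narayan}, as are several of their dynamical correlations~\cite{hz,arikawa1,arikawa2}. Norms and overlaps of the excited spin states have been obtained recently~\cite{jlm}.

Less is known when the sites are the roots of a Hermite polynomial. The spin chain on this lattice is due to Polychronakos and Frahm~\cite{poly,frahm}. For its doped version, Gruber and Wang found Jastrow eigenfunctions and their energies, conjectured that they are the lowest states, and left the correlation functions open~\cite{gw}. The spectrum, its degeneracies, the Yangian symmetry and the thermodynamics have since been determined~\cite{poly2,buw,hb,finkel}. Those results rest on the partition function and do not give matrix elements of local operators. To our knowledge, the ground state correlations have not been calculated, even at half-filling.

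In this work, we calculate them at finite size. For any number of spin components, we first prove a correspondence with continuum models, Eqs.~(\ref{eq:dyn}) and (\ref{eq:mom}), and find the density profiles, Eq.~(\ref{eq:profile}). For $SU(2)$, we then give all equal-time correlations, Eqs.~(\ref{eq:general}) and (\ref{eq:wick}), and the spin dynamics at half-filling, Eq.~(\ref{eq:spinon}).

Let $r_1<\dots<r_L$ be the roots of $H_L(x)$. The Hamiltonian is
\begin{equation}
H=\sum_{i<j}\frac{1}{(r_i-r_j)^2}P_G\Big[-\sum_{\sigma=1}^N(c^\dagger_{i\sigma}c_{j\sigma}+c^\dagger_{j\sigma}c_{i\sigma})+P_{ij}-(1-n_i)(1-n_j)\Big]P_G ,
\end{equation}
where $P_G$ forbids multiple occupancy and $P_{ij}$ exchanges the spins of two occupied sites. We fix the numbers $N_1\ge\dots\ge N_N$ of electrons of each component, and denote by $Q$ the number of holes.

In first quantization~\cite{gw}, a state is a function of $q=(x^{(1)},\dots,x^{(N)},y)$, which runs over the permutations of the sites. It is antisymmetric in the positions $x^{(\sigma)}$ of each component and symmetric in the hole positions $y$. With $M_{ij}$ exchanging $q_i$ and $q_j$,
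\begin{equation}
H=-\sum_{i<j}(q_i-q_j)^{-2}M_{ij}.
\end{equation}
This operator acts on all real functions of $q$, with the scalar product $(f,g)=\sum_q f(q)g(q)$. We write $\Delta(x)=\prod_{i<j}(x_j-x_i)$ and $\Pi_x(t)=\prod_i(t-x_i)$, and $\Delta(x,y)$ refers to the concatenated list. The result of Ref.~\cite{gw}, applied to the first $k$ components, is $H\phi_k=E_k\phi_k$ with
\begin{equation}
\phi_k=\prod_{\sigma\le k}\Delta(x^{(\sigma)}),\qquad
E_k=-\frac{L(L-1)}4+\frac12\sum_{\sigma\le k}N_\sigma(N_\sigma-1).
\end{equation}
Since $q_i=\sum_{j\ne i}(q_i-q_j)^{-1}$, the lowering operators of Ref.~\cite{poly} can be written as divided differences:
\begin{equation}
b_i=\sum_{j\ne i}\frac{1-M_{ij}}{q_i-q_j},\qquad
b_i+b_i^\dagger=2q_i,\qquad [H,q_i]=q_i-b_i .
\label{eq:b}
\end{equation}

The function $\phi=\phi_N$ is the unique lowest state of its sector. This follows from the known partition function~\cite{buw}, and it can also be seen directly. By Eq.~(\ref{eq:b}), $H$ multiplies a polynomial of total degree $\nu$ by $E_0+\nu$, up to terms of lower degree. An eigenstate represented by a polynomial of least possible degree $\nu$ therefore has energy $E_0+\nu$. After antisymmetrization this polynomial is divisible by $\phi$, which proves the claim. Averages in the normalized state $\phi$ are denoted by $\langle\cdots\rangle$.

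Now fix $k$ with $1\le k\le N$, and let $z=(z_1,\dots,z_n)$ be the $n=L-N_1-\dots-N_k$ coordinates that do not appear in $\phi_k$. On polynomials in $z$, define
\begin{equation}
\Lambda_\alpha=\sum_i\partial_i^2+\frac2\alpha\sum_{i<j}\Big[\frac{\partial_i-\partial_j}{z_i-z_j}-\frac{1-M_{ij}}{(z_i-z_j)^2}\Big],\qquad
\mathcal H_k=\sum_i z_i\partial_i-\frac k2\Lambda_k .
\end{equation}
The operator $\mathcal H_k$ is the trapped Calogero Hamiltonian with exchange and coupling $1/k$, with its ground state factored out. Let $\langle\cdots\rangle_k$ be the normalized average over $\mathbb R^n$ with the weight
\begin{equation}
W_k(z)=|\Delta(z)|^{2/k}\,e^{-\sum_i z_i^2/k}.
\end{equation}
Let $\deg F$ be the highest power of any \emph{single} variable in a polynomial $F(z)$. We shall show that
\begin{align}
H(F\phi_k)&=\phi_k\,(E_k+\mathcal H_k)F &&\text{if }\deg F\le N_k+1,\label{eq:dyn}\\
(\phi_k,F\phi_k)&=(\phi_k,\phi_k)\,\langle F\rangle_k &&\text{if }\deg F\le 2N_k+1.\label{eq:mom}
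\end{align}
Thus, on polynomials with $\deg F\le N_k$, multiplication by the normalized $\phi_k$ embeds the continuum model isometrically in the lattice model. The result of Ref.~\cite{gw} is the case $F=1$.

Equation~(\ref{eq:dyn}) is a lattice counterpart of a factorization found by Baker and Forrester in the continuum~\cite{bf2}, and a similar reduction has been used on the ring~\cite{arikawa1}. For $k=1$, Eq.~(\ref{eq:mom}) amounts to the Gauss-Hermite cubature of Ref.~\cite{vde}. We know of no earlier version of it for $k\ge2$.

The proof uses the Dunkl operators~\cite{dunkl}
\begin{equation}
T_i=k\,\partial_i+\sum_{j\ne i}\frac{1-M_{ij}}{z_i-z_j}.
\end{equation}
They lower the total degree and do not raise $\deg F$. The same is true of $\Lambda_k=k^{-2}\sum_iT_i^2$. We claim that
\begin{equation}
b_i(F\phi_k)=(T_iF)\,\phi_k\qquad\text{if $F$ has degree at most $N_k$ in $z_i$}.
\label{eq:key}
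\end{equation}
The exchanges of $z_i$ with the other $z_j$ give the sum in $T_i$. It remains to treat the exchanges with each of the $k$ components $x=x^{(\sigma)}$. Replacing $x_l$ by $z_i$ multiplies $\Delta(x)$ by $\Pi_x(z_i)/[(z_i-x_l)\Pi_x'(x_l)]$. Displaying only the dependence of $F$ on $z_i$, this component contributes $\phi_k$ times
\begin{equation}
F(z_i)\frac{\Pi_x'(z_i)}{\Pi_x(z_i)}-\Pi_x(z_i)\sum_l\frac{F(x_l)}{\Pi_x'(x_l)(z_i-x_l)^2}.
\label{eq:partial}
\end{equation}
Because $N_k\le N_\sigma$, the ratio $F/\Pi_x$ is a constant plus its simple pole terms. The sum in Eq.~(\ref{eq:partial}) therefore equals $-(F/\Pi_x)'$, and the whole expression equals $\partial_iF$. Adding the $k$ components gives Eq.~(\ref{eq:key}).

A direct calculation gives $[\mathcal H_k,z_i]=z_i-T_i$. By Eqs.~(\ref{eq:b}) and (\ref{eq:key}), if Eq.~(\ref{eq:dyn}) holds for a monomial $F$ of degree at most $N_k$ in $z_i$, then it holds for $z_iF$. It holds for $F=1$, so it follows by induction.

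For Eq.~(\ref{eq:mom}), write a nonconstant monomial in the allowed range as $z_iFG$. We may choose $\deg F\le N_k+1$ and $\deg G\le N_k$, with $F$ of degree at most $N_k$ in $z_i$. Equations~(\ref{eq:b}) and (\ref{eq:key}) give
\begin{equation}
2(\phi_k,z_iFG\,\phi_k)=\big(\phi_k,[(T_iF)G+F(T_iG)]\phi_k\big).
\label{eq:rec}
\end{equation}
The continuum average obeys the same recursion. Indeed, integration by parts gives
\[
\langle k\partial_i(FG)\rangle_k=2\Big\langle\Big[z_i-\sum_{j\ne i}\frac1{z_i-z_j}\Big]FG\Big\rangle_k ,
\]
and $[(M_{ij}F)G+F(M_{ij}G)]/(z_i-z_j)$ has zero average because it is odd under $M_{ij}$. The polynomial on the right of Eq.~(\ref{eq:rec}) has smaller total degree and is still in the allowed range. Induction on the total degree proves Eq.~(\ref{eq:mom}).

These identities produce eigenfunctions together with their norms. If $f(z)$ is homogeneous of total degree $\nu$ and $\deg f\le N_k+1$, then $\phi_k\,e^{-k\Lambda_k/4}f$ is zero or an eigenfunction with energy $E_k+\nu$. It is a state of the t-J model when $f$ has the required symmetry in the remaining electrons and holes.

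For the norms we use a result on the monic Jack polynomials $\mathsf P^{(\alpha)}_\kappa$ in $n$ variables~\cite{bf1,macdonald}. The polynomials $e^{-\theta\Lambda_\alpha/4}\mathsf P^{(\alpha)}_\kappa$ are orthogonal for the weight $|\Delta(z)|^{2/\alpha}e^{-\sum z_i^2/\theta}$, with mean square
\begin{equation}
\Big(\frac{\theta}{2\alpha}\Big)^{|\kappa|}\prod_{\square\in\kappa}\frac{(\alpha a+\alpha+l)(n+\alpha a'-l')}{\alpha a+l+1}.
\label{eq:jack}
\end{equation}
Here $a,l,a',l'$ are the arm, leg, co-arm and co-leg lengths of the box. Taking $k=N$, we obtain orthogonal eigenstates $\phi\,e^{-N\Lambda_N/4}\mathsf P^{(N)}_\kappa(y)$, one for each partition with at most $Q$ rows and $\kappa_1\le N_N$. Their energies are $E_N+|\kappa|$. Their squared norms, relative to $\phi$, are given by Eq.~(\ref{eq:jack}) with $\alpha=\theta=N$ and $n=Q$.

The case $k=N$ also shows that the holes have the moments of the Gaussian ensemble with $\beta=2/N$, up to order $2N_N+1$ in each position. This order cannot be raised in general. For $L=3$ and $N_1=N_2=1$ one has $\langle y^4\rangle=3/2$, while the Gaussian value is $3$. For symmetric $F(y)$ and $G(y)$ with $\deg F,\deg G\le N_N$, we further have
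\begin{equation}
\langle F(t)G(0)\rangle=\langle F\,e^{-it\mathcal H_N}G\rangle_N .
\end{equation}
The Gaussian ensemble is determined by its moments. Hence, for fixed $Q$ and $N_N\to\infty$, the law of the hole positions converges to it. In particular, a finite number of holes in a long unpolarized spin-$1/2$ chain are distributed like the eigenvalues of a Gaussian orthogonal matrix.

At finite doping, let $L\to\infty$ with all $N_\sigma/L$ convergent, and put
\begin{equation}
\ell_k=\lim\frac1L\Big(Q+kN_k+\sum_{\sigma>k}N_\sigma\Big),\qquad
\ell_{N+1}=\lim\frac QL,\qquad
\rho_\ell(s)=\frac1\pi\sqrt{(2\ell-s^2)_+}\,.
\end{equation}
Then $1=\ell_1\ge\dots\ge\ell_{N+1}$, and $\rho_1$ is the density of sites in the variable $s=r/\sqrt L$. We show in Appendix A that the empirical distributions of the holes and of each component, normalized by $L$, converge weakly in probability to
\begin{equation}
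\mu_0=\rho_{\ell_{N+1}},\qquad
\mu_\sigma=\sum_{k=\sigma}^N\frac{\rho_{\ell_k}-\rho_{\ell_{k+1}}}{k}.
\label{eq:profile}
\end{equation}
The doping is therefore not uniform. To leading order, the holes stay in the central region $|r|<\sqrt{2Q}$, and the two ends of the chain remain half-filled.

In the $SU(2)$ case, the correlations can be resolved site by site. Let $m=N_\downarrow\le N_\uparrow$ and $d=Q+2m\le L$. We write $x$ for the positions of the down spins and $z=(x,y)$. The Gauss-Hermite weights $w_j$ are proportional to $\Pi_r'(r_j)^{-2}$, and they satisfy
\begin{equation}
\sum_jw_j f(r_j)=\int f(t)e^{-t^2}dt
\label{eq:gauss}
\end{equation}
for every polynomial of degree at most $2L-1$~\cite{szego}.

For complementary sets of sites $X$ and $Z$, listed in increasing order,
\[
\Delta(X)=\Delta(r)\Delta(Z)\prod_{t\in Z}|\Pi_r'(t)|^{-1}.
\]
Removing the electrons at $Z$ from the filled up-spin state $|\!\Uparrow\rangle$ produces the sign $\pm\prod_{r_j\in Z}(-1)^j$. Put $\epsilon(r_j)=(-1)^j\sqrt{w_j}$. Up to a factor depending only on the particle numbers, $F(z)\phi_1$ is then the state
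\begin{equation}
\frac1{m!\,Q!}\sum_{x,y}\Psi_F(x,y)\prod_aS^-_{x_a}\prod_bc_{y_b\uparrow}|\!\Uparrow\rangle,\qquad
\Psi_F=F(z)\Delta(z)\prod_i\epsilon(z_i).
\label{eq:psi}
\end{equation}
Each coordinate may be summed freely over the lattice, since $\Delta(z)$ vanishes when two of them coincide.

The ground state amplitude $\Psi$ has $F=\Delta(x)$. Its polynomial part has degree at most $L-1$ in each variable. Thus, in a product of two such amplitudes, Eq.~(\ref{eq:gauss}) turns every lattice sum into an integral without error. We are led to
\begin{equation}
Z_{m,Q}[f,g]=\frac1{m!\,Q!}\int\Delta(x)^2\Delta(x,y)^2\prod_af(x_a)e^{-x_a^2}dx_a\prod_bg(y_b)e^{-y_b^2}dy_b .
\label{eq:Z}
\end{equation}
This is the Gaussian version of the generalized plasma of Forrester and Jancovici~\cite{fj}. Forrester and Sinclair found the general correlation functions of the circular version, and posed the Gaussian one as a problem~\cite{fs}. The calculation below also solves that problem.

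Let $\psi_j$ be the orthonormal Hermite functions, and set
\[
h_j=\sqrt\pi\,j!\,2^{-j},\qquad \gamma_j=\sqrt{2j},\qquad K_n(t,t')=\sum_{j<n}\psi_j(t)\psi_j(t').
\]
We recall that $2\psi_j'=\gamma_j\psi_{j-1}-\gamma_{j+1}\psi_{j+1}$. Introduce the Grassmann fields
\begin{equation}
\xi(t)=\sum_{j=0}^{d-1}\xi_j\psi_j(t),\qquad \eta(t)=\sum_{j=0}^{Q-1}\eta_j\psi_j(t).
\end{equation}
The Vandermonde formula gives
\begin{equation}
\xi(t_1)\cdots\xi(t_d)=\Delta(t)\,e^{-\sum t_i^2/2}\prod_{j<d}h_j^{-1/2}\;\xi_0\cdots\xi_{d-1},
\label{eq:vdm}
\end{equation}
and there is a similar formula for $\eta$. As in Ref.~\cite{fj}, we split the polynomial in Eq.~(\ref{eq:Z}) into $\Delta(y)$ and the confluent Vandermonde determinant $\Delta(x)^4\prod_{a,b}(x_a-y_b)^2\Delta(y)$. Each $x_a$ is then represented by $\xi\xi'(x_a)$, and each $y_b$ by $\xi\eta(y_b)$.

Consider the term of top degree in $\exp\int(f\xi\xi'+g\xi\eta)\,dt$. It must contain $Q$ factors $\xi\eta$, and hence $m$ factors $\xi\xi'$. Its coefficient is a Pfaffian, so that
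\begin{equation}
Z_{m,Q}[f,g]=(-1)^{Q(Q-1)/2}\prod_{j<d}h_j^{1/2}\prod_{j<Q}h_j^{1/2}\;
\mathrm{Pf}\begin{pmatrix}A&B\\-B^{T}&0\end{pmatrix}.
\label{eq:pf}
\end{equation}
Here $A_{jl}=\int f(\psi_j\psi_l'-\psi_j'\psi_l)$ is a $d\times d$ matrix and $B_{jl}=\int g\psi_j\psi_l$ is a $d\times Q$ matrix, with indices starting from zero. For polynomial $f$ and $g$, both are banded, and their entries follow from the recurrences for $\psi_j$.

For $f=g=1$, the exponent is
\begin{equation}
\sum_{j=1}^{d-1}\gamma_j\xi_{j-1}\xi_j+\sum_{j<Q}\xi_j\eta_j
=\sum_{j<Q}\xi_j\tilde\eta_j+\sum_{j=Q+1}^{d-1}\gamma_j\xi_{j-1}\xi_j ,
\label{eq:action}
\end{equation}
where $\tilde\eta_j=\eta_j+\gamma_{j+1}\xi_{j+1}$ and $\xi_d=0$. The last sum describes dimers on an open chain of $2m$ points, which has only one complete covering. The squared norm of the ground state (\ref{eq:psi}) is therefore
\begin{equation}
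Z_{m,Q}[1,1]=\prod_{j<Q}h_j\prod_{b<m}2h_{Q+2b+1}.
\label{eq:norm}
\end{equation}

We can now give the general equal-time correlation. Let $\tilde c=P_GcP_G$ and $\mathcal A_{u,u'}=\prod_aS^+_{u_a}\prod_b\tilde c^\dagger_{u'_b\uparrow}$. Let $u,v$ be lists of $p\le m$ sites, and $u',v'$ lists of $p'\le Q$ sites. Then
\begin{equation}
\langle\mathcal A^\dagger_{u,u'}\mathcal A_{v,v'}\rangle=\Psi(u,u')\Psi(v,v')\,\frac{Z_{m-p,Q-p'}[f,g]}{Z_{m,Q}[1,1]},
\label{eq:general}
\end{equation}
where $g=\Pi_u\Pi_v\Pi_{u'}\Pi_{v'}$, $f=g\,\Pi_u\Pi_v$, and $\Psi$ is defined by the same expression as before for the shorter lists.

To prove this, note that $\mathcal A_{u,u'}$ removes down spins at $u$ and holes at $u'$ from Eq.~(\ref{eq:psi}). The remaining amplitude is
\[
\pm\Psi(u,u')\Psi(x,y)\prod_a\Pi_u(x_a)^2\Pi_{u'}(x_a)\prod_b\Pi_u(y_b)\Pi_{u'}(y_b).
\]
The sign depends only on the lengths of the lists, so it cancels in the scalar product. Equation~(\ref{eq:gauss}) then gives Eq.~(\ref{eq:general}).

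At one site, the operators $S^+$ and $\tilde c^\dagger_\uparrow$, their adjoints, the four normal-ordered products and the identity span all nine operators. The products $\mathcal A^\dagger\mathcal A$ therefore span all operators on the chain. Their average vanishes if they change the particle numbers, or if $p>m$ or $p'>Q$. Hence Eqs.~(\ref{eq:pf}) and (\ref{eq:general}) determine \emph{every} equal-time correlation. For example, $p=0$ and $p'=1$ give the one-electron function $\langle\tilde c_{i\uparrow}\tilde c^\dagger_{j\uparrow}\rangle$.

For spin and charge correlations, the size of the Pfaffian can be made independent of $L$. Let $\lla\cdots\rra$ be the Grassmann average with the exponent (\ref{eq:action}). Then $\lla\xi_j\tilde\eta_j\rra=1$ for $j<Q$. Removing two points from the dimer chain gives
\begin{equation}
\omega_{ab}=\lla\xi_{Q+2a}\xi_{Q+2b+1}\rra=\frac1{\gamma_{Q+2b+1}}\prod_{l=a}^{b-1}\frac{\gamma_{Q+2l+2}}{\gamma_{Q+2l+1}},\qquad 0\le a\le b<m .
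\end{equation}
Apart from those related to these by antisymmetry, all other contractions of the $\xi_j$ and $\tilde\eta_j$ vanish. Returning to $\eta_j$, and writing $\chi=\sum_{b<m}\omega_{0b}\psi_{Q+2b+1}$, we find
\begin{align}
D(t,t')=\lla\xi(t)\xi(t')\rra&=\sum_{a\le b}\omega_{ab}\big[\psi_{Q+2a}(t)\psi_{Q+2b+1}(t')-(t\leftrightarrow t')\big],\nonumber\\
R(t,t')=\lla\xi(t)\eta(t')\rra&=K_Q(t,t')+\gamma_Q\,\chi(t)\psi_{Q-1}(t'),\label{eq:kernels}\\
J(t,t')=\lla\eta(t)\eta(t')\rra&=\sum_{j=1}^{Q-1}\gamma_j\big[\psi_j(t)\psi_{j-1}(t')-(t\leftrightarrow t')\big].\nonumber
\end{align}

Put $\tau(t)=\epsilon(t)e^{t^2/2}$. For disjoint lists of distinct sites $u,v,X,Y$, with $u$ and $v$ of length $p$, we have
\begin{multline}
\Big\langle\prod_aS^-_{u_a}\prod_aS^+_{v_a}\prod_{t\in X}n_{t\downarrow}\prod_{t\in Y}(1-n_t)\Big\rangle
=\frac{\Delta(u)^2\Delta(v)^2}{\Delta(u,v)}\prod_a\tau(u_a)\tau(v_a)\prod_{t\in X\cup Y}\tau(t)^2\\
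\times\lla\xi(u_1)\cdots\xi(u_p)\,\xi(v_1)\cdots\xi(v_p)\prod_{t\in X}\xi\xi'(t)\prod_{t\in Y}\xi\eta(t)\rra .
\label{eq:wick}
\end{multline}
Indeed, the two amplitudes on the left differ only in the down spins at $u$ and $v$. Let $x$ and $y$ be their common down spins and holes, including $X$ and $Y$. Their product is
\[
\Delta(u)^2\Delta(v)^2\,\Psi(x,y)^2\prod_a\epsilon(u_a)\epsilon(v_a)\prod_{t\in x}\Pi_u(t)^2\Pi_v(t)^2\prod_{t\in y}\Pi_u(t)\Pi_v(t).
\]
By Eq.~(\ref{eq:vdm}), inserting one field $\xi$ at each point of $u$ and $v$ produces the same dependence on $x$ and $y$, with $\Delta(u,v)$ in place of $\Delta(u)^2\Delta(v)^2$. The sums over the coordinates outside $X$ and $Y$ become integrals by Eq.~(\ref{eq:gauss}), and Eq.~(\ref{eq:wick}) follows.

By Wick's theorem, the last factor of Eq.~(\ref{eq:wick}) is a Pfaffian of order $2(p+|X|+|Y|)$. Its entries are the kernels (\ref{eq:kernels}) and their derivatives. For $p=0$, this factor is also the general correlation function of the Gaussian plasma, at arbitrary real points. With $\lambda_j=w_je^{r_j^2}$, $D_{ij}=D(r_i,r_j)$ and so on, the simplest cases are, for $i\ne j$,
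\begin{align}
\langle1-n_i\rangle&=\lambda_iR_{ii},\nonumber\\
\langle S_i^-S_j^+\rangle&=(-1)^{i-j}\sqrt{\lambda_i\lambda_j}\,\frac{D_{ij}}{r_j-r_i},\label{eq:two}\\
\langle n_in_j\rangle-\langle n_i\rangle\langle n_j\rangle&=-\lambda_i\lambda_j\,(R_{ij}R_{ji}+D_{ij}J_{ij}).\nonumber
\end{align}

Now let $L\to\infty$ with $r_i/\sqrt L\to s$, $s^2<2$, and with $j-i=\delta\ne0$ fixed. Define the local wavenumbers $k_h=\pi\rho_{\ell_3}(s)/\rho_1(s)$ and $k_d=\pi\rho_{\ell_2}(s)/\rho_1(s)$. We show in Appendix B that
\begin{equation}
\lambda_iR_{ij}\to\frac{\sin k_h\delta}{\pi\delta},\qquad
D_{ij}\to\frac{\mathrm{Si}(k_d\delta)-\mathrm{Si}(k_h\delta)}{2\pi},\qquad
\lambda_i^2J_{ij}\to2\frac{\partial}{\partial\delta}\frac{\sin k_h\delta}{\pi\delta},
\label{eq:limit}
\end{equation}
where $\mathrm{Si}$ is the sine integral. The derivatives needed in Eq.~(\ref{eq:wick}) converge as well. In particular,
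\begin{equation}
\langle S_i^-S_{i+\delta}^+\rangle\to(-1)^\delta\,\frac{\mathrm{Si}(k_d\delta)-\mathrm{Si}(k_h\delta)}{2\pi\delta}.
\end{equation}
This has the form known for the uniform chain~\cite{gv}, evaluated at the local hole density $k_h/\pi$ and the local down-spin density $(k_d-k_h)/2\pi$. For these correlations, the local density approximation is thus exact in the limit.

Finally, at half-filling the time dependence can be included. For $Q=0$ and $1\le m\le L/2$, we prove in Appendix C that
\begin{equation}
\langle S_i^-(t)S_j^+(0)\rangle=\frac{(-1)^{i-j}\sqrt{w_iw_j}}{2h_{2m-1}}\sum_{0\le b\le a<m}\mathcal N_{ab}\,f_{ab}(r_i)f_{ab}(r_j)\,e^{-\mathrm i(L-2m+1+a+b)t}.
\label{eq:spinon}
\end{equation}
With $(c)_b=\Gamma(c+b)/\Gamma(c)$, the weights are
\begin{equation}
\mathcal N_{ab}=\frac{a!\,(\frac12)_b\,(\frac12)_{a-b}}{b!\,[(a-b)!]^2\,(a-b+\frac32)_b}\;
\frac{\Gamma(m)\,\Gamma(m+\frac12)}{\Gamma(m-a)\,\Gamma(m-b+\frac12)}.
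\end{equation}
The form factors are the polynomials $f_{ab}(u)=[e^{-\Lambda_2/2}Y_{ab}](u,u)$, where $\Lambda_2$ acts on the two variables of
\begin{equation}
Y_{ab}(u_1,u_2)=(u_1u_2)^{m-1-a}\,\frac{(a-b)!}{(\frac12)_{a-b}}\sum_{l=0}^{a-b}\frac{(\frac12)_l\,(\frac12)_{a-b-l}}{l!\,(a-b-l)!}\,u_1^lu_2^{a-b-l}.
\end{equation}
For $m=L/2$, rotational invariance gives all spin components. Equation~(\ref{eq:spinon}) is then the finite-size analogue, on the Hermite lattice, of the two-spinon formula of Haldane and Zirnbauer~\cite{hz}.

For example, when $L=4$ and $m=2$, one has $f_{00}=u^2+\frac12$, $f_{10}=2u$ and $f_{11}=1$, with weights $1,\frac12,\frac12$. At a root of $H_4$, $\sum\mathcal N_{ab}f_{ab}^2=6r_i^2$ and $w_ir_i^2=\sqrt\pi/8$. This gives $\langle S_i^-S_i^+\rangle=1/2$, as required for a singlet.

In summary, the Jastrow eigenfunctions of the t-J model on the Hermite lattice belong to families that are isometric to parts of continuum Calogero models. For every $N$, we have found the moments and the low-order dynamics of the holes, as well as the limiting density profiles. For $SU(2)$, we have found all equal-time correlations at finite size, the bulk limit of the spin and charge correlations, and the transverse spin dynamics at half-filling. We have not obtained site-resolved correlations for $N\ge3$, site-resolved dynamics at finite doping, or the large-$L$ form of the one-electron function. These questions remain open.

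\appendix
\section{}
In this appendix, we prove Eq.~(\ref{eq:profile}) by the usual energy argument for discrete log-gases (see, e.g., Ref.~\cite{johansson}). In the variables $s=x/\sqrt L$, a configuration has probability proportional to $e^{-L^2I_L}$, where
\[
I_L=-L^{-2}\sum_{\sigma=1}^N\sum_{l\ne l'}\ln|s^{(\sigma)}_l-s^{(\sigma)}_{l'}| .
\]
Sturm comparison for $\psi_L''+(2L+1-x^2)\psi_L=0$ shows that the rescaled sites are at least $1/L$ apart. They also lie in a fixed bounded interval.

Replace each distance by $\max(|s-s'|,\varepsilon)$ and include the terms $l=l'$. By the spacing bound, this changes $I_L$ by $O(\varepsilon)+O(L^{-1}\ln\varepsilon^{-1})$, uniformly in the configuration. The truncated functional is weakly continuous. Hence, whenever the empirical distributions converge to $\tilde\mu=(\tilde\mu_0,\dots,\tilde\mu_N)$,
\[
I_L\to I[\tilde\mu]=\sum_{\sigma=1}^N\mathcal E(\tilde\mu_\sigma),\qquad
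\mathcal E(\mu)=-\iint\ln|s-s'|\,\mu(s)\mu(s')\,ds\,ds' .
\]
Any such limit consists of nonnegative densities with the prescribed masses and with $\sum_{\sigma=0}^N\tilde\mu_\sigma=\rho_1$. Conversely, any such family is a limit of configurations: fill short intervals in the required proportions and correct $o(L)$ sites. There are at most $(N+1)^L=e^{o(L^2)}$ configurations. By compactness, it is therefore enough to show that Eq.~(\ref{eq:profile}) is the unique minimizer of $I$.

The densities (\ref{eq:profile}) are nonnegative and sum to $\rho_1$. They have the right masses, since $\ell_k-\ell_{k+1}=k\lim(N_k-N_{k+1})/L$, with $N_{N+1}=0$. The potential of a semicircle is
\[
-\int\ln|s-s'|\,\rho_\ell(s')\,ds'=\mathrm{const}-\frac{s^2}2+U_\ell(s),\qquad
U_\ell(s)=\int_0^{|s|}\sqrt{(t^2-2\ell)_+}\,dt .
\]
Up to a constant, the potential of $\mu_\sigma$ for $\sigma\ge1$ is thus $V_\sigma=\sum_{k\ge\sigma}(U_{\ell_k}-U_{\ell_{k+1}})/k$. Put $V_0=0$.

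The function $U_\ell$ is nonincreasing in $\ell$ and vanishes for $s^2\le2\ell$. It follows that, for each $\sigma=0,\dots,N$, the difference $V_\sigma-V_1$ is nonnegative and vanishes on the support of $\mu_\sigma$. The differences $\tilde\mu_\sigma-\mu_\sigma$ have zero mass and zero sum, so
\[
I[\tilde\mu]-I[\mu]=2\sum_{\sigma=0}^N\int(V_\sigma-V_1)\,\tilde\mu_\sigma+\sum_{\sigma=1}^N\mathcal E(\tilde\mu_\sigma-\mu_\sigma).
\]
The first sum is nonnegative. The logarithmic energy is positive definite on bounded, compactly supported densities of zero mass, so the second sum is positive unless $\tilde\mu=\mu$. This completes the proof.

\section{}
In this appendix, we prove Eq.~(\ref{eq:limit}). Put $\tilde\chi=\sum_{a<m}\omega_{a,m-1}\psi_{Q+2a}$. The contractions of $\xi_Q,\dots,\xi_{d-1}$ invert the tridiagonal form in Eq.~(\ref{eq:action}):
\[
\lla\xi_j(\gamma_{l+1}\xi_{l+1}-\gamma_l\xi_{l-1})\rra=\delta_{jl},\qquad Q\le j,l<d .
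\]
Together with the formula for $\psi_j'$, this gives the first of the identities
\begin{align}
2\partial_{t'}D(t,t')&=K_d(t,t')-R(t,t')-\gamma_d\,\tilde\chi(t)\psi_d(t'),\nonumber\\
J(t,t')&=(\partial_{t'}-\partial_t)K_Q(t,t')+\tfrac12\gamma_Q\big[\psi_{Q-1}(t)\psi_Q(t')-(t\leftrightarrow t')\big].
\label{eq:ids}
\end{align}
The second follows from the formula for $\psi_j'$ alone.

We now show that only the kernels $K_Q$ and $K_d$ survive in the limit. If $m=0$, then $\chi=\tilde\chi=0$. For $m\ge1$, the derivatives of these two functions telescope:
\[
2\chi'=\psi_Q-\gamma_d\,\omega_{0,m-1}\psi_d,\qquad
2\tilde\chi'=\gamma_Q\,\omega_{0,m-1}\psi_{Q-1}-\psi_{d-1}.
\]
With $j_a=Q+2a+1$, and $C$ denoting absolute constants,
\[
\omega_{ab}^2=\frac1{2j_b}\prod_{l=a}^{b-1}\Big(1+\frac1{j_l}\Big)\le C(j_aj_b)^{-1/2}.
\]
Therefore $\chi$ and $\chi'$ have $L^2$ norm at most $C(d/j_0)^{1/4}$, while $\tilde\chi$ and $\tilde\chi'$ have $L^2$ norm at most $C$. The same bounds hold pointwise. This follows from $\sup|f|^2\le2\|f\|\,\|f'\|$ and from the estimate $|\psi_j|\le C(j+1)^{-1/12}$~\cite{szego}.

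Consequently, the terms containing $\chi$ or $\tilde\chi$ in Eqs.~(\ref{eq:kernels}) and (\ref{eq:ids}) are uniformly $O(L^{5/12})$, and so are their $t$ derivatives. The last term of $J$ is $O(L^{1/3})$. All of these are negligible against the scale $L^{1/2}$ of $R$ and $\partial_{t'}D$, and against the scale $L$ of $J$, $\partial_tR$ and $\partial_t\partial_{t'}D$.

For the remaining terms we use the standard sine kernel limit~\cite{szego,book}. If $n/L\to\ell$ and $t/\sqrt L\to s$ with $s^2<2\ell$, then, locally uniformly in $a$ and $b$,
\[
\frac1{\sqrt L}K_n\Big(t+\frac a{\sqrt L},\,t+\frac b{\sqrt L}\Big)\to\frac{\sin[\pi\rho_\ell(s)(a-b)]}{\pi(a-b)} .
\]
For $s^2\ge2\ell$, the limit is zero, so the formula remains valid. To see this, use the Cauchy-Schwarz inequality and the monotonicity of $K_n(t,t)$ in $n$, and compare with values of $\ell$ slightly above $s^2/2$. The formula for $\psi_j'$ and the Cauchy-Schwarz inequality also bound every derivative of the rescaled kernel. The derivatives therefore converge too.

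Finally, $\lambda_i=1/K_L(r_i,r_i)$, so $\sqrt L\,\lambda_i\to1/\rho_1(s)$. The spacing $\sqrt L\,(r_{i+1}-r_i)$ has the same limit~\cite{szego}. We substitute these limits in Eqs.~(\ref{eq:kernels}) and (\ref{eq:ids}), and integrate $\partial_{t'}D$ from $D(t,t)=0$. This gives Eq.~(\ref{eq:limit}).

\section{}
In this appendix, we derive Eq.~(\ref{eq:spinon}). Acting on the ground state (\ref{eq:psi}), $S_j^+$ leaves $n=m-1$ down spins. Their amplitude is $\epsilon(r_j)\Psi_F$, with $F=\Delta(x)\Pi_x(r_j)^2$. Since $\deg F\le m$, Eq.~(\ref{eq:dyn}) with $k=1$ applies in the new sector. For symmetric $G$, direct differentiation gives
\[
\mathcal H_1(\Delta G)=\Delta\Big[\frac{n(n-1)}2+\sum_lx_l\partial_l-\frac12\Lambda_{1/2}\Big]G .
\]
The polynomial $G_\kappa=e^{-\Lambda_{1/2}/4}\mathsf P_\kappa^{(1/2)}(x)$ with $\kappa_1\le2$ thus describes an eigenstate. Its energy above the initial state is $L-2m+1+|\kappa|$.

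These amplitudes have degree at most $2m-2$ in each variable, so Eq.~(\ref{eq:gauss}) applies. Their scalar products are $Z_{m-1,0}[1,1]$ times averages with the weight $\Delta(x)^4e^{-\sum x_l^2}$. They are therefore orthogonal. If $\kappa$ has columns of lengths $a\ge b$, then Eq.~(\ref{eq:jack}) with $\alpha=1/2$ and $\theta=1$ gives the mean square $\mathcal N_{ab}$ for $G_\kappa$.

It remains to expand $\Pi_x(r_j)^2$ in the $G_\kappa$. We use a special case of the known duality between $\beta$ and $4/\beta$~\cite{bf1,desrosiers}. Let $\mathcal P=\Pi_x(u_1)\Pi_x(u_2)$. Partial fractions give
\[
\sum_l\partial_{x_l}^2\mathcal P=-2\,\frac{\partial_{u_1}-\partial_{u_2}}{u_1-u_2}\,\mathcal P,\qquad
4\sum_{l<l'}\frac{\partial_{x_l}-\partial_{x_{l'}}}{x_l-x_{l'}}\,\mathcal P=-2(\partial_{u_1}^2+\partial_{u_2}^2)\mathcal P .
\]
That is, $\Lambda^{(x)}_{1/2}\mathcal P=-2\Lambda^{(u)}_2\mathcal P$, and hence $\mathcal P=e^{-\Lambda^{(x)}_{1/2}/4}\,e^{-\Lambda^{(u)}_2/2}\,\mathcal P$.

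The dual Cauchy identity~\cite{macdonald} reads
\[
\mathcal P=\sum_{0\le b\le a\le n}(-1)^{a+b}\,\mathsf P^{(1/2)}_\kappa(x)\,\mathsf P^{(2)}_{(n-b,n-a)}(u_1,u_2),
\]
and the last factor is the two-variable zonal polynomial $Y_{ab}$. Applying the two exponentials and setting $u_1=u_2=r_j$, we obtain
\[
\Pi_x(r_j)^2=\sum_{0\le b\le a\le n}(-1)^{a+b}f_{ab}(r_j)\,G_\kappa(x).
\]
We insert this expansion for both sites $i$ and $j$. By Eq.~(\ref{eq:norm}), $Z_{m-1,0}[1,1]/Z_{m,0}[1,1]=1/(2h_{2m-1})$, and Eq.~(\ref{eq:spinon}) follows.

\end{document}
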